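# Lattice-Trapped Atom Interferometry at a Talbot Resonance: Exact Cancellation of Mean-Field Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interferometers that hold atoms in an optical lattice reach long interrogation times, but interactions in a Bose-Einstein condensate source reduce their contrast and shift their phase. A recent experiment weakened these effects by dilution. We show theoretically that they can be cancelled. The overlapping arms of an expanding condensate form a density grating. If the source is axially flat and the arm separation is a multiple of the grating period, the interfering lattice sites have identical interaction dynamics. For independent sites and ideal pulses, the mean-field fringe of a cloud with trimmed ends then equals the non-interacting fringe at every density, hold time and arm imbalance, for arbitrary transverse motion. Untrimmed ends add an error that is bounded for all times. No Feshbach resonance or decoupling drive is needed, and the full gravitational phase is kept. In the static approximation, we show that the resonance is necessary for unequal arms, and that just below it interactions raise the contrast from 0.5 to as much as 0.93. Beyond mean field, the phase shift remains zero and the leading phase diffusion cancels in the bulk.

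## I. Introduction

Holding the arms of an atom interferometer in a vertical lattice frees the interrogation time from the height of the apparatus [1–3] and has preserved coherence on the minute scale [4]. A Bose-Einstein condensate (BEC) is a bright source for such a sensor, but its density makes interactions important. Hough *et al.* [5] recently operated a lattice-trapped interferometer with a $^{174}$Yb BEC. They observed a density-dependent loss of contrast and, for unequal arms, a phase shift. They described both with a static mean-field model, and recovered contrast by expanding the source or discarding atoms. Such dilution slows the dephasing without stopping it.

The known ways of going further each have a cost. Nulling the scattering length [6,7] requires a suitable Feshbach resonance, which ground-state $^{174}$Yb does not offer magnetically. A harmonic potential can balance a parabolic mean field, but must be tuned to the density [8]. Quantum revivals require single-mode sites and special hold times [9]. Pulse sequences and periodic drives average interactions away in the limit of fast driving, but reduce the signal [10], to 44% in a recent proposal [11].

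Here we give a passive method that is exact in mean-field theory for independent sites, needs no tuning to the density, and leaves the scale factor unchanged. It rests on interference between the arms during the hold, which the model of Ref. [5] omits. All our results are analytic, and we report no experiment or simulation.

Several ingredients are known. Displaced copies of an expanding BEC form fringes [12], and matter waves show Talbot recurrences [13]. Sites of a strongly tilted lattice evolve independently, so a uniform condensate has no mean-field dephasing [8,14]. Bessel-function sidebands of a beat note are familiar from nonlinear fiber optics [15]. To our knowledge, the resonant cancellation for overlapping arms, its converse and the contrast gain are new.

Sections II and III define the interferometer and the resonance. Section IV derives the cancellation and the behavior away from resonance. Section V treats noise, tolerances and parameters, and Sec. VI concludes.

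## II. Interferometer Scheme

We consider the sequence of Ref. [5]. Two pulses create copies of the source separated by $\Delta z=Dd$, where $d=\pi/k$ is the lattice spacing and $D$ is an integer. Let $f_j(\boldsymbol\rho)$ be the source amplitude at site $z_j=jd$ and transverse position $\boldsymbol\rho$. The lattice is loaded with

$$\psi_j=c\,f_j+s\,e^{i\theta}f_{j-D},\qquad c,s>0,\quad c^2+s^2=1, \tag{1}$$

where $\theta$ is set by the laser phases. We write $\mathcal I=s^2-c^2$ for the imbalance, $V=2cs$, and $n_j=\int|\psi_j|^2d^2\rho$.

Gravity suppresses tunneling during the hold, so each site obeys its own Gross-Pitaevskii equation,

$$i\hbar\,\partial_t\Psi_j=\left[h_\perp+mgz_j+U|\Psi_j|^2\right]\Psi_j,\qquad \Psi_j(0)=\psi_j . \tag{2}$$

Here $U$ is the two-dimensional coupling constant. The transverse Hamiltonian $h_\perp$ is common to all sites and may be anharmonic and time dependent. The *static approximation* drops $h_\perp$.

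After a hold time $t$, two ideal $\pi/2$ pulses send an atom of momentum $p$ to the two ports with probabilities $[1\pm\cos(p\Delta z/\hbar+\phi_L)]/2$. The operator $e^{ip\Delta z/\hbar}$ translates by $D$ sites and commutes with the lattice ramp. For $N$ trapped atoms the asymmetry is therefore

$$\mathcal A=\frac{\mathrm{Re}\,(e^{i\phi_L}S)}{N},\qquad S=\sum_j\int\Psi_j^*\Psi_{j+D}\,d^2\rho\equiv N\eta\,e^{i(\theta-\Phi_g)} . \tag{3}$$

The gravitational phase is $\Phi_g=mg\Delta z\,t/\hbar$, and constant offsets are absorbed in $\phi_L$. The contrast is $C=|\eta|$ and the interaction shift is $\delta\phi=\arg\eta$.

An overbar denotes *phase cycling*, the average over $\theta$ at fixed $\theta+\phi_L$. Without interactions, Eq. (1) gives $\bar\eta=V/2\le 1/2$.

## III. Source and Resonance Condition

### A. Atom Source

An expanding BEC has a parabolic phase [16]. We take a source that is flat over a range of sites,

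$$f_j(\boldsymbol\rho)=\sqrt{\bar n}\,F(\boldsymbol\rho)\,e^{imz_j^2/2\hbar\tau}, \tag{4}$$

with any normalized transverse mode $F$. The effective expansion time is $\tau=\lambda_z/\dot\lambda_z$, where $\lambda_z$ is the axial scale factor. Position and velocity are correlated in such a cloud, so a velocity-selective pulse can shape its axial profile.

### B. Density Grating

Where the arms overlap, Eqs. (1) and (4) give

$$\psi_j=f_j\,(c+se^{i\xi_j}),\qquad n_j=\bar n\,(1+V\cos\xi_j), \tag{5}$$

with

$$\xi_j=\theta+\frac\alpha2-Kz_j,\qquad K=\frac{m\Delta z}{\hbar\tau},\qquad \alpha=K\Delta z .$$

Even a flat source thus loads a strongly modulated density, with period $\Lambda=2\pi/K$. The signal compares sites $j$ and $j+D$, whose grating phases differ by $\alpha$. We impose

$$\boxed{\ \alpha=\frac{m\,\Delta z^2}{\hbar\tau}=2\pi\ell\ } \tag{6}$$

with $\ell$ an integer and $0<2\ell<D$. Then $\Delta z=\ell\Lambda$, and $\tau$ is $\ell$ times the Talbot time $m\Lambda^2/h$ of the grating.

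Since $f_{j+D}=f_je^{i(Kz_j+\alpha/2)}$ and $e^{i\xi_{j+D}}=e^{i\xi_j}$, any two such sites in the overlap region satisfy

$$\psi_{j+D}(\boldsymbol\rho)=e^{i(\theta-\xi_j)}\,\psi_j(\boldsymbol\rho). \tag{7}$$

We call these pairs *matched*. Equation (7) holds for every $\theta$ and every imbalance.

## IV. Cancellation and Control of Interactions

### A. Exact Cancellation at Resonance

Factoring out $e^{-imgz_jt/\hbar}$ removes all dependence of Eq. (2) on $j$. The remaining equation conserves the norm and is invariant under a constant phase factor. Matched sites therefore stay proportional, however complicated their transverse evolution, and

$$\int\Psi_j^*\Psi_{j+D}\,d^2\rho=n_j\,e^{i(\theta-\xi_j-\Phi_g)} .$$

Call $D$ consecutive sites a cell. Because $\xi_j$ changes by $-2\pi\ell/D$ per site and $0<2\ell<D$, both $e^{-i\xi_j}$ and $e^{-2i\xi_j}$ sum to zero over a cell. Hence

$$\sum_{\rm cell}n_j=D\bar n,\qquad \sum_{\rm cell}n_je^{-i\xi_j}=\frac{V}{2}D\bar n .$$

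**Trimmed cloud.** Suppose that $M\ge2$ consecutive cells of the overlap region are kept and all other sites are emptied. Then $N=MD\bar n$, and only $M-1$ cells of matched pairs contribute to $S$. It follows that

$$\boxed{\ C=\frac V2\left(1-\frac1M\right),\qquad\delta\phi=0\ } \tag{8}$$

for all $t$, $U$, $\bar n$, $\mathcal I$ and $h_\perp$. This is our main result. It requires neither the static approximation nor phase cycling.

**Untrimmed cloud.** Suppose instead that the source fills $M\ge3$ cells and nothing is removed. Again $N=MD\bar n$, and $M-2$ cells of pairs are matched.

The lowest cell holds $c^2\bar n$ atoms per site. By norm conservation and the Cauchy-Schwarz inequality, its contribution to $S$ has modulus at most $c\sqrt{\bar n}\sum_{\rm cell}\sqrt{n_j}\le cD\bar n$. The highest cell likewise contributes at most $sD\bar n$. Since $c+s\le\sqrt2$,

$$\left|\eta-\frac V2\left(1-\frac2M\right)\right|\le\frac{\sqrt2}{M} \tag{9}$$

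at all times and densities.

If $V(M-2)>2\sqrt2$, the contrast never decays to zero and

$$|\delta\phi|\le\arcsin\frac{2\sqrt2}{V(M-2)} .$$

The phase error cannot accumulate, so the long-time fringe frequency is exactly $mg\Delta z/\hbar$. Dilution, by comparison, leaves a shift that grows with $t$.

### B. Contrast and Phase Away from Resonance

In the static approximation the problem can be solved for an arbitrary source. Set $u=Ut/\hbar$, $f=f_j$ and $f_\pm=f_{j\pm D}$, and define

$$W=c^2(|f_+|^2-|f|^2)+s^2(|f|^2-|f_-|^2),\qquad R=V(f_+^*f-f^*f_-).$$

Write $uR=Xe^{i\gamma}$ with $X$ real. Section SI shows that $\bar\eta=N^{-1}\sum_j\int b_j\,d^2\rho$, where

$$b_j=e^{-iuW}\Big[cs|f|^2J_0(X)-ie^{i\gamma}(c^2f^*f_++s^2f_-^*f)J_1(X)-cs\,e^{2i\gamma}f_-^*f_+J_2(X)\Big]. \tag{10}$$

The model of Ref. [5] adds the densities of the arms. It corresponds to setting $X=0$, with a doubled coupling constant, and would predict no dephasing in the bulk of any flat source. The Bessel functions describe four-wave mixing by the grating, which is present if the source is still coherent at loading.

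For the trimmed flat source, Eq. (10) becomes

$$\bar\eta=\left(1-\frac1M\right)V\left\langle\frac{J_1(X)}{X}\Big[1-y\sin\alpha+i\,\mathcal I\,y\,(1-\cos\alpha)\Big]\right\rangle . \tag{11}$$

Here $y=u\bar n|F|^2$ is the local mean-field phase, $X=2Vy\sin(\alpha/2)$, and the brackets average over $|F|^2$. At resonance we recover Eq. (8). At any other $\alpha$ the contrast tends to zero at long times. For example, with $\alpha=\pi/2$ and uniform $|F|$, the balanced fringe already vanishes at $y=1$.

Interactions can also increase the contrast. For balanced arms, $M\gg1$ and $\alpha=2\pi\ell-\epsilon$,

$$\bar\eta=\left\langle J_1(X)\left[\frac1X+\cos\frac\epsilon2\right]\right\rangle,\qquad X=2y\sin\frac\epsilon2 . \tag{12}$$

For uniform $|F|$ and small $\epsilon>0$, choosing $X=1.5$ gives $C=0.93$. A Thomas-Fermi profile has $X=X_0x$ with weight $2x\,dx$ on $[0,1]$, and $X_0=2.1$ gives $C=0.87$.

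Both values exceed the limit of $1/2$ that applies to this geometry without interactions [5]. This operating point depends on density and carries extra quantum noise, so we claim only a gain in contrast for it.

### C. Necessity of the Resonance

Consider the long-time average of Eq. (10) for $U\ne0$. Where $R\ne0$, the Bessel functions decay. Where $R=0$ but $W\neq0$, the factor $e^{-iuW}$ averages to zero. Where $R=W=0$, we have $b_j=cs|f|^2$. Each $|b_j|$ has an integrable bound independent of $t$, so dominated convergence gives

$$\lim_{T\to\infty}\frac1T\int_0^T\bar\eta\,dt=\frac V2\,\mathcal P , \tag{13}$$

where $\mathcal P$ is the fraction of source atoms at points with $R=W=0$. This is the amplitude of the signal component that oscillates at the unshifted frequency.

For $f\ne0$, the condition $R=0$ implies $|f_+|=|f_-|$, and then $W=\mathcal I(|f|^2-|f_+|^2)$. For unequal arms, $R=W=0$ is thus equivalent to

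$$|f_-|=|f|=|f_+|,\qquad f_+/f=f/f_- . \tag{14}$$

For a parabolic phase, the second condition is $\alpha\in2\pi\mathbb Z$.

Within the static approximation, equal source density at spacing $\Delta z$ and the resonance are therefore *necessary and sufficient* for a part of the cloud to give a lasting, unshifted fringe with unequal arms. Exactly balanced arms allow other solutions, such as complete separation. Those acquire a frequency shift under any imbalance.

### D. Beyond Mean Field

Now replace Eq. (2) by any quantum evolution that acts identically and independently on each site, apart from gravity, and commutes with phase rotations. This covers the full on-site many-body Hamiltonian together with one-, two- and three-body loss. The products in Eq. (3) become expectation values, and $N$ denotes the initial atom number.

A condensate with Poissonian atom number is a product of coherent states, up to an irrelevant global phase. The sites remain uncorrelated, so $\langle\hat\Psi_j^\dagger\hat\Psi_{j+D}\rangle=\langle\hat\Psi_j\rangle^*\langle\hat\Psi_{j+D}\rangle$. By phase symmetry, matched sites have order parameters that differ only by the factor $e^{i(\theta-\xi_j-\Phi_g)}$.

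Let $G(n,t)=\int|\langle\hat\Psi\rangle|^2d^2\rho$ for a site that starts with mean occupation $n$. For the trimmed cloud at resonance,

$$\bar\eta=\left(1-\frac1M\right)\int_0^{2\pi}\frac{d\xi}{2\pi\bar n}\;e^{-i\xi}\,G\big(\bar n(1+V\cos\xi),t\big). \tag{15}$$

The function $G$ is real and its argument is even in $\xi$, so $\bar\eta$ is real. Quantum fluctuations and loss can reduce or invert the fringe, but **they cannot otherwise shift its phase**.

The same holds for any number distribution. Let $\sigma_Q$ be the cycled value of $e^{i(\Phi_g-\theta)}S$ for exactly $Q$ atoms. We have shown that $e^{-N}\sum_Q\sigma_QN^Q/Q!$ is real for every $N>0$, so each $\sigma_Q$ is real.

### E. Scope of Model

Like Ref. [5], we treat interactions as local to a site. A Wannier-Stark state has weight of about $(J/mgd)^2$ on each neighboring site, where $J$ is the tunneling energy. For Yb this is about $0.07$ at the depth of $4E_{\rm rec}$ used there, $4\times10^{-3}$ at $10E_{\rm rec}$, and $6\times10^{-5}$ at $20E_{\rm rec}$. These numbers estimate the neglected couplings and are not error bounds. They favor a deeper lattice.

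We also neglect thermal atoms, site-to-site variations of the lattice beam, and interactions during the short opening and closing stages. The closing pulses must address all occupied momenta, a requirement quantified in Sec. V C. We have not fitted the data of Ref. [5], which were taken without a flat source.

## V. Interferometer Performance

### A. Quantum Noise

Number fluctuations cause phase diffusion even in a balanced interferometer [17]. At resonance, each interior site enters $S$ twice, once with each sign of its phase. Its phase fluctuation therefore cancels to first order.

To quantify this, take single-mode sites with pair energy $U_0$ and set $y=U_0\bar nt/\hbar$. Section SIII gives the exact variance of the port difference for Poissonian input. For a balanced, trimmed cloud at mid-fringe, with $D/\gcd(D,\ell)\geq7$ and $\bar n\gg1+y^2$,

$$\frac{\mathrm{Var}(N_1-N_2)}{N}\simeq1+\frac{13\,y^2}{4M}+\frac{63y^4-12y^2}{16\,\bar n}. \tag{16}$$

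The omitted terms are of order $(y^2+y^4)/\bar n$ times $1/M$ or $(1+y^2)/\bar n$.

Fully separated arms with $\bar n$ atoms per site give $1+y^2$ instead, and leave the projection-noise limit at $y\sim1$. The resonant interferometer stays near that limit until $y\sim\min(M^{1/2},\bar n^{1/4})$. At fixed $y$, its excess noise vanishes as $M$ and $\bar n$ grow.

### B. Tolerances

The following results use the static approximation.

**Detuning.** For $\alpha=2\pi\ell-\epsilon$ and $|y\epsilon|\ll1$, Eq. (11) gives $\delta\phi\simeq\mathcal I\langle y\rangle\epsilon^2/2$. Separated arms at the same source density give $-\mathcal I\langle y\rangle$. A 1% error in $\tau$ at $\ell=1$ thus still suppresses the shift by a factor of about 500. In the Thomas-Fermi regime $\tau$ does not depend on atom number [16], so number fluctuations do not detune the resonance.

**Imperfect flatness.** Suppose paired densities differ by at most a fraction $\epsilon_f$ of the peak loaded density $|\psi|^2_{\max}$. Using $|e^{ix}-1|\le|x|$ in Eq. (3) gives

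$$|\eta(t)-\eta(0)|\le\epsilon_f\,|u|\,|\psi|^2_{\max}.$$

The guaranteed interaction time is extended by a factor $1/\epsilon_f$ beyond the mean-field time.

**Unshaped sources.** The resonance also helps without a flat profile. For a Gaussian axial density of rms width $\sigma$, Sec. SII gives, to first order in $u$,

$$\delta\phi=-\mathcal I\langle y\rangle\,(1-2x+x^2\cos\alpha),\qquad x=e^{-\Delta z^2/4\sigma^2}, \tag{17}$$

where $\langle y\rangle$ is the mean of $u|f|^2$ over the source. At resonance the bracket is $(1-x)^2$, which is $0.05$ for $\sigma=\Delta z$.

### C. Parameters for Ytterbium

With $E_{\rm rec}=h\times3.71$ kHz, Eq. (6) reads

$$\tau=\frac{hD^2}{8\ell E_{\rm rec}}=33.7\,\mu\mathrm{s}\times\frac{D^2}{\ell} .$$

For $\ell=1$ and $D=15$, 20 and 30, this gives 7.6, 13.5 and 30 ms. These are comparable to the expansion times of 6.8–26.2 ms in Ref. [5]. The value of $\tau$ needs calibration, because the launch interrupts the axial expansion.

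A source of $M$ cells spans a momentum range $(2M\ell/D)\hbar k$. For $D=30$, $\ell=1$ and $M=8$, this is $0.53\,\hbar k$, and Eq. (8) gives a constant contrast of 0.44 for balanced arms. Trimming could use spectroscopic selection of lattice planes [18], provided the retained sites are left undisturbed.

The grating imprints a phase $-Vy\cos\xi$, which widens the momentum distribution by about $\pm(2\ell Vy/D)\hbar k$. We estimate that Bragg pulses accepting $\pm0.5\,\hbar k$ would limit the example above to $y\lesssim3$. With $D=60$ and a weak lens to reach $\tau=121$ ms, the limit becomes $y\lesssim10$. Pulses that cover the whole Brillouin zone, such as Raman pulses in alkali atoms, remove this limit.

## VI. Conclusion and Outlook

We have shown that the mean-field contrast loss and phase shift of a lattice-trapped BEC interferometer can be cancelled at fixed density and scattering length. The cancellation uses an axially flat source and the condition $m\Delta z^2=\ell h\tau$. For independent sites and ideal pulses it survives arbitrary transverse dynamics and imbalance, and it preserves the full gravitational phase. The phase shift also vanishes in the many-body theory, where the leading phase diffusion is confined to the ends of the cloud.

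A first test needs no source shaping. Equation (17) predicts that the imbalance shift of overlapping arms oscillates with $\Delta z^2/\tau$, a dependence absent from a model that adds the arm densities. With a flat source, a contrast above one half just below resonance would be direct evidence of the mechanism.

---

# Supplementary Material

## SI. Static Solution

Without $h_\perp$, Eq. (2) has the solution $\Psi_j=\psi_j\exp[-iu|\psi_j|^2-imgz_jt/\hbar]$. Equation (1) gives

$$|\psi_{j+D}|^2-|\psi_j|^2=W+\mathrm{Re}\,(Re^{i\theta}),$$

$$e^{-i\theta}\psi_j^*\psi_{j+D}=cs|f|^2+e^{-i\theta}(c^2f^*f_++s^2f_-^*f)+cs\,e^{-2i\theta}f_-^*f_+ .$$

The quantity $b_j$ is the $\theta$ average of the second expression multiplied by $e^{-iuW-iX\cos(\theta+\gamma)}$. Equation (10) follows from the Jacobi-Anger identity,

$$\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-ir\theta-iX\cos(\theta+\gamma)}=(-i)^re^{ir\gamma}J_r(X).$$

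For the flat source, $W=0$ and

$$f^*f_+=|f|^2e^{i(Kz_j+\alpha/2)},\qquad f_-^*f=|f|^2e^{i(Kz_j-\alpha/2)},\qquad f_-^*f_+=|f|^2e^{2iKz_j}.$$

We may then take $X=2Vy\sin(\alpha/2)$ and $e^{i\gamma}=-ie^{-iKz_j}$, which gives

$$\frac{b_j}{|f|^2}=cs\,[J_0(X)+J_2(X)]-\left[\cos\frac\alpha2-i\,\mathcal I\sin\frac\alpha2\right]J_1(X).$$

In a trimmed cloud, every contributing pair has this form. Using $J_0+J_2=2J_1/X$ yields Eq. (11).

## SII. Weak Interactions

Let the source have a real envelope $a$, a parabolic axial phase, and a transverse phase common to all sites. Then $f^{*2}f_+f_-=a^2a_+a_-e^{i\alpha}$. Expanding Eq. (10) to first order in $u$ gives

$$b_j=cs\,a^2\Big\{1-iu\big[W+c^2a_+^2-s^2a_-^2+a_+a_-(s^2e^{-i\alpha}-c^2e^{i\alpha})\big]\Big\}.$$

Define $I_0$, $I_1$ and $I_2$ as the sums over sites and integrals over $\boldsymbol\rho$ of $a^4$, $a^2a_\pm^2$ and $a^2a_+a_-$, respectively. Then

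$$\bar\eta=\frac V2\left\{1-\frac uN\Big[I_2\sin\alpha+i\,\mathcal I\,(I_0-2I_1+I_2\cos\alpha)\Big]\right\}+O(u^2). \tag{S1}$$

For a separable Gaussian source with $\sigma\gg d$, we have $I_1=xI_0$ and $I_2=x^2I_0$. With $\langle y\rangle=uI_0/N$, this gives Eq. (17).

For the untrimmed flat source, $I_0:I_1:I_2=M:(M-1):(M-2)$. At resonance, its first-order shift therefore vanishes even with the ends included.

## SIII. Quantum Noise

Each atom contributes $\pm1$ to $N_1-N_2$. Hence

$$\mathrm{Var}(N_1-N_2)=N+\langle{:}\hat Y^2{:}\rangle-\langle\hat Y\rangle^2,\qquad \hat Y=\tfrac12\big(e^{i\phi_L}\hat S+\text{h.c.}\big).$$

The trimmed cloud consists of $D$ independent chains, each with $M$ sites spaced by $\Delta z$. At resonance, all sites of a chain have the same mean occupation $n$. After their initial and gravitational phases are removed, the chain contributes

$$\sum_{r=1}^{M-1}\hat Y_r,\qquad \hat Y_r=\tfrac12\big(e^{i\delta}\hat a_r^\dagger\hat a_{r+1}+\text{h.c.}\big),\qquad\delta=\phi_L+\theta-\Phi_g-\xi_j .$$

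Put $A=\langle\hat a\rangle$, $B=\langle\hat a^2\rangle$ and $G=|A|^2$. Only equal or adjacent terms are correlated, so the chain adds $(M-1)P_0+(M-2)P_1$ to the variance. Here $P_0$ is the normal-ordered variance of one term, and $P_1$ is twice the normal-ordered covariance of two adjacent terms:

$$P_0=\tfrac12\left[n^2-G^2+(|B|^2-G^2)\cos2\delta\right],$$

$$P_1=\mathrm{Re}\,(A^{*2}B)-G^2+(nG-G^2)\cos2\delta . \tag{S2}$$

For the Hamiltonian $U_0\hat a^{\dagger2}\hat a^2/2$, the field evolves as $\hat a(t)=e^{-i\kappa\hat a^\dagger\hat a}\hat a$ with $\kappa=U_0t/\hbar$. The coherent-state moments are [17]

$$A=\sqrt n\,e^{n(e^{-i\kappa}-1)},\qquad B=n\,e^{-i\kappa}e^{n(e^{-2i\kappa}-1)} .$$

With $w=2n(1-\cos\kappa)$, these give exactly

$$G=ne^{-w},\qquad|B|=ne^{-2w+w^2/2n},\qquad\arg(A^{*2}B)=-\kappa+w\sin\kappa .$$

Expanding Eq. (S2) for small $w$ and $\kappa$,

$$P_0\simeq n^2\left[2w\sin^2\delta+w^2(3\cos2\delta-1)\right],$$

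$$P_1\simeq n^2\left[-2w\sin^2\delta+\tfrac12w^2(5-3\cos2\delta)-\tfrac12\kappa^2\right],$$

with errors $O(\kappa^4n^2+\kappa^4n^3+\kappa^6n^5)$. The terms linear in $w$ are the usual phase diffusion, and they cancel in $P_0+P_1$. Using $w\simeq n\kappa^2$, the chain contributes

$$(M-1)(P_0+P_1)-P_1\simeq(M-1)\left[3(n\kappa)^4\cos^2\delta-\tfrac12(n\kappa)^2\right]+2n^3\kappa^2\sin^2\delta .$$

At mid-fringe with balanced arms, $\delta=\pi/2-\xi$ and $n=\bar n(1+\cos\xi)$. The expression above is then a trigonometric polynomial of degree six in $\xi$. For $D/\gcd(D,\ell)\ge7$, its mean over chains equals its mean over $\xi$. The required means are

| Function | Mean |
|---|---|
| $(1+\cos\xi)^4\sin^2\xi$ | $21/16$ |
| $(1+\cos\xi)^2$ | $3/2$ |
| $(1+\cos\xi)^3\cos^2\xi$ | $13/8$ |

Summing over the $D$ chains and dividing by $N=MD\bar n$ gives Eq. (16).

Separated arms correspond to chains of two sites with $n=\bar n$ and $\delta=\pi/2$. Each chain then adds $P_0\simeq2\bar ny^2$, which gives $\mathrm{Var}(N_1-N_2)/N\simeq1+y^2$.
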